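# A short self-contained proof of the presentation of the shifted plactic monoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serrano proved that two words have the same mixed insertion tableau if and only if they are related by eight families of four-letter relations. We prove this directly from the definition of mixed insertion, by following the largest letter as it moves along the boundary of the tableau. One local lemma handles all eight relations. No result from the theory of tableaux is assumed.

## 1. Introduction

### The theorem

The *shape* of a strict partition $\lambda$ is the set of cells $(i,j)$ with $i\le j<i+\lambda_i$, in matrix coordinates. The cells $(i,i)$ form the *diagonal*. A *line* is a row or a column. The *end* of a line is its first cell outside the shape. Entries are ordered $1'<1<2'<2<\cdots$.

To insert an entry into a line, let it replace ("bump") the first strictly greater entry. If there is none, put it at the end of the line and stop. The *mixed insertion* $S\leftarrow x$ of an unprimed letter $x$ starts in the first row of $S$ and continues as follows.

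- An unprimed entry bumped from an off-diagonal cell is inserted into the next row.
- Any other bumped entry is inserted, primed, into the next column.

For a word $w$ of positive integers, $P(w)$ is the result of inserting its letters from left to right into the empty tableau.

Let $\equiv$ be the congruence on words generated by

$$
\begin{aligned}
abdc&\equiv adbc &&(a\le b\le c<d), &\qquad acdb&\equiv acbd &&(a\le b<c\le d),\\
dacb&\equiv adcb &&(a\le b<c<d), & badc&\equiv bdac &&(a<b\le c<d),\\
cbda&\equiv cdba &&(a<b<c\le d), & dbca&\equiv bdca &&(a<b\le c<d),\\
bcda&\equiv bcad &&(a<b\le c\le d), & cadb&\equiv cdab &&(a\le b<c\le d).
\end{aligned}\tag{1}
$$

**Theorem** (Serrano [Se, Theorem 1.4]). *For all words $u$ and $v$, we have $P(u)=P(v)$ if and only if $u\equiv v$. Consequently, $P(uv)$ depends only on $P(u)$ and $P(v)$.*

### Previous proofs

The simplest earlier proof that I know is Serrano's. It reduces to permutations by standardization and then cites Haiman's description of shifted dual equivalence [H2, Corollary 3.2]. The difficulty lies in that citation, which draws on three bodies of work:

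- the shifted insertion and jeu de taquin of Sagan [Sa] and Worley [W1];
- Haiman's theory of dual equivalence, including its generation by elementary moves [H2];
- the duality between Sagan–Worley insertion and mixed insertion [H1, Theorem 6.10].

There are more general Knuth-type theorems for reduced words of type B [K, BHRY] and for primed involution words [M], with longer proofs. Estupiñán-Salamanca and Pechenik have given a universal property of the monoid defined by (1) [EP1] and a jeu de taquin computing mixed insertion [EP2]. Both papers quote Serrano's theorem.

### What is new

The contribution is the proof. It uses none of the three theories above, and it needs no reading words, decomposition tableaux or classical Robinson–Schensted theory.

The main step is Lemma 4. It says that adjoining a largest letter preserves a simple relation between sequences of four cells. An auxiliary row turns the arrival of that letter into an ordinary bump, so the same lemma gives both the base case and the inductive step. The converse then follows by moving one peak. Sections 2–5 treat words with distinct letters, and Section 6 treats repeated letters.

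Several ingredients are borrowed, and all are proved here in the form needed. Following the largest letter is the idea of Fomin's growth diagrams [F]; see also [W2]. Preservation of peaks by shifted insertion is known; see, for example, [BHRY]. Lemma 4 is similar in spirit to the commutation of Little bumps with Coxeter–Knuth moves [HY, BHRY]. The induction on corners in Section 5 is a standard device from dual equivalence [H2]. Standardization is used as in [Sa, H1, Se].

## 2. The largest letter as a bouncing ball

Until Section 6, all words have distinct letters. A *tableau* is a filling of a shape by distinct letters, increasing along rows and columns, in which off-diagonal entries may be primed.

The *height* of a cell is $h(i,j)=j-i$. Write $p\prec q$ if $h(p)<h(q)$. For cells, "higher", "lower" and "between" always refer strictly to height. A *corner* of a shape is a cell whose removal leaves a shape. A cell is *addable* if adding it gives a shape. Two distinct addable cells can be added in either order.

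We need one fact about the boundary of a shape.

> **(A)** The corners and addable cells have distinct heights, and they alternate when listed by increasing height. This *boundary list* starts on the diagonal and finishes at the end of the first row. A corner is followed in the list by the end of the next column. An off-diagonal corner is preceded by the end of the next row.

To see this, group the rows into maximal blocks whose last cells lie in the same column. Each block has a corner in its bottom row and an addable cell in its top row. There is one further addable cell, on the diagonal, unless there is a diagonal corner.

**The ball.** Place a ball on an addable cell of a shape $\mu$. It is either *falling* or *rising*, and on the diagonal it is always rising. Its *state* consists of its cell and its direction. Now add a cell $p$ to $\mu$.

- If the ball is not at $p$, then $p$ *misses*. The ball stays where it is, and we put $\hat p=p$.
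- If the ball is at $p$, then $p$ *hits*. The ball moves one step in its direction along the boundary list of $\mu+p$, and $\hat p$ is its new cell. It keeps its direction unless it lands on the diagonal.

By (A), a falling ball moves to the end of the next row, and a rising ball moves to the end of the next column. We call $\hat p$ the *output*. It is the cell gained by the shape consisting of $\mu$ together with the ball.

We regard the largest entry of a tableau as a ball on the shape formed by the other entries. It is falling if it is unprimed and off the diagonal, and rising otherwise. Its state determines whether it is primed.

**Lemma 1.** *Let $S$ be a tableau and $x$ a letter not in $S$. Then $S\leftarrow x$ is a tableau with one new cell. If $x$ exceeds every entry of $S$, it goes to the end of the first row. Otherwise, let $S^-$ be $S$ without its largest entry $N$, and let $p$ be the new cell of $S^-\leftarrow x$. Then $S\leftarrow x$ consists of $S^-\leftarrow x$ and the ball $N$, in its state after $p$ is added. The new cell is $\hat p$.*

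*Proof.* The case where $x$ is largest is clear. For the other case, induct on the size of $S$. The insertions into $S$ and $S^-$ agree until the latter stops at $p$, the end of some line.

If $N$ is not at $p$, then it is not in that line, since a line has at most one addable cell. So the insertion into $S$ stops too. If $N$ is at $p$, it is bumped. Being largest, it goes unprimed to the end of the next row if it is falling, and primed to the end of the next column if it is rising. By (A), the result is a tableau. ∎

**Lemma 2.** *Given a tableau $T$ and a corner $c$, there is exactly one pair $(S,x)$ such that $S\leftarrow x$ equals $T$ and has new cell $c$.*

*Proof.* Let the largest entry $N$ of $T$ occupy the cell $b$, and let $\nu$ be the shape of the other entries. If $c=b$ and $N$ is unprimed in the first row, then $N$ cannot have been bumped there. So $x=N$, and $S$ is the rest of $T$.

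Otherwise $x\ne N$. By Lemma 1 and induction, it suffices to show that exactly one corner $p$ of $\nu$ and one earlier state of the ball produce the given state and the output $c$.

If $c\ne b$, the ball was missed, so $p=c$ and the state was the same. If $c=b$, the ball was hit. If $N$ is unprimed, it fell from the corner following $b$ in the boundary list of $\nu$. If $N$ is primed, it rose from the corner preceding $b$. The required corner exists by (A), since $b$ is not in the first row in the former case and not on the diagonal in the latter. ∎

A *growth* is a sequence of cells that can be added successively to a given shape. By (A), consecutive cells of a growth have different heights. When a ball is present, the outputs form another growth. Let $g(w)$ be the growth formed by the successive new cells in the construction of $P(w)$.

**An auxiliary row.** Let $w$ have length $n\ge1$ and largest letter $N$, and let $w^-$ be $w$ without $N$. Adjoin a row $0$, with cells $(0,0),\dots,(0,n)$, on top of our shapes. They remain shapes, now with rows numbered from $0$. Start a falling ball at the cell $\infty=(0,n+1)$, which is higher than all the others. Adding $\infty$ sends the ball to the end of row $1$, exactly where inserting $N$ would put it.

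Let $g^+(w)$ be $g(w^-)$ with $\infty$ inserted at the position that $N$ has in $w$. Lemma 1 gives:

> **(B)** The output of $g^+(w)$ is $g(w)$. The tableau $P(w)$ consists of $P(w^-)$ and the ball $N$ in its final state.

*Example.* Take $w=25143$, and write $ij$ for $(i,j)$. Then $g(2143)=(11,12,13,22)$, so $g^+(w)=(11,\infty,12,13,22)$. The ball falls to $12$, falls to $22$, and rises to $23$. Thus $g(w)=(11,12,22,13,23)$, and $P(w)$ has $5'$ in cell $23$.

## 3. Peaks

A *peak* of a word or growth is an interior position whose term is larger, or higher, than both its neighbours. Consecutive cells $p,q$ of a growth form a *bounce* if both hit and $q$ is on the diagonal. In a bounce, $\hat p=q$ has height $0$.

**Lemma 3.**

(a) *If consecutive cells $p,q$ do not form a bounce, then $p\prec q$ if and only if $\hat p\prec\hat q$.*

(b) *A growth and its output have the same peaks. Neither cell of a bounce is at a peak.*

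(c) *The sequences $w$, $g^+(w)$ and $g(w)$ have the same peaks.*

*Proof.* (a) Let $\mu$ be the shape before $p$ is added. If neither cell hits, there is nothing to prove.

- If only $p$ hits, then $p$ and $\hat p$ are adjacent in the boundary list of $\mu+p$, and $q=\hat q$ is a third member of that list. It therefore lies on the same side of both.
- If only $q$ hits, then $p$ and $q$ were both addable to $\mu$, so both are corners of $\mu+p+q$. In the boundary list of this shape, $q$ and $\hat q$ are adjacent, and $p=\hat p$ is a third member.
- If both hit, the ball moves from $p$ to $q=\hat p$, and then in the same direction to $\hat q$.

(b) Let $o,p,q$ be consecutive cells, and suppose $o\prec p\succ q$. Since $h(p)>0$, the pair $o,p$ is not a bounce, so $\hat o\prec\hat p$. Hence $h(\hat p)>0$, so $p,q$ is not a bounce, and $\hat p\succ\hat q$.

Conversely, suppose $\hat o\prec\hat p\succ\hat q$. Since $h(\hat p)>0$, part (a) gives $p\succ q$. Hence $h(p)>0$, and (a) gives $o\prec p$.

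(c) By induction, $w^-$ and $g(w^-)$ have the same peaks. Insert a new maximum at the same position in each. In both sequences the new term is a peak exactly when it is interior, its neighbours are not peaks, and all other terms keep their status. So $w$ and $g^+(w)$ have the same peaks. Now apply (b) and (B). ∎

For distinct letters, the relations (1) can be stated in terms of peaks. Deleting $d$ from either side of a relation leaves the same word $x_1x_2x_3$, and the eight relations are

$$
\begin{array}{ll}
d\,x_1x_2x_3\equiv x_1d\,x_2x_3,\quad x_1x_2d\,x_3\equiv x_1x_2x_3d &\text{if } x_1x_2x_3 \text{ has a peak},\\[2pt]
x_1d\,x_2x_3\equiv x_1x_2d\,x_3 &\text{if it has none.}
\end{array}\tag{2}
$$

Moreover, the right sides in (1) are exactly the eight arrangements of $a<b<c<d$ with a peak at position $2$. Every left side has a peak at position $3$.

## 4. The relations preserve the tableau

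Two growths of length four, starting from the same shape, are *twins* if:

- each has a peak;
- they differ by interchanging two consecutive cells $p,q$;
- some cell $m$ immediately before or after this pair lies between $p$ and $q$.

We call $m$ a *witness*.

**Lemma 4.** *Run two twins with the same initial state of the ball. Then the final states agree, and the outputs are twins.*

*Proof.* The outputs have peaks by Lemma 3(b). That lemma also shows that a bounce cannot occupy the two middle positions of a twin, since one of them is a peak.

We first choose the witness so that in neither twin does it form a bounce with its neighbour in the pair. A witness after the pair has this property, because its height is positive. Suppose that a witness $m$ before the pair forms a bounce with, say, $p$. Then $h(p)=0$, and the twins must be $m,p,q,r$ and $m,q,p,r$. The peak of the first is at $q$, so $r\prec q$. In the second, $r$ follows $p$, so $r\succ p$. We may therefore use $r$ as the witness instead.

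With this choice, Lemma 3(a) gives:

> **(∗)** In each twin, $m$ and its neighbour in the pair compare in the same way as their outputs.

Just before the pair, the ball has the same state in both runs. Name the pair so that the ball is not at $q$ at that moment. Thus $q$ misses in the order $q,p$.

**Case 1: $q$ also misses in the order $p,q$.** If $p$ hits in this order, it sends the ball to the end of a line $L$. The cell $q$ is addable and is not that end, so $q\notin L$. Adding $q$ first therefore does not change the destination.

So, whether or not $p$ hits, the two orders have outputs $\hat p,q$ and $q,\hat p$ and leave the ball in the same state. The remaining outputs agree, and $\hat m$ is a witness by (∗).

**Case 2: $q$ hits in the order $p,q$.** Then $p$ sends the ball to $q$, the end of a line $L$. In the order $q,p$, the cell $p$ sends it instead to the next cell $s$ of $L$.

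In both orders, the first output of the pair is $q$. Since $m$ compares oppositely with $p$ and $q$, (∗) shows that $m$ cannot precede the pair. So $m$ follows it, and is addable to the shape $\nu$ reached after the pair.

Both $p$ and $q$ are corners of $\nu$. In the boundary list of $\nu$, the cell $s$ is adjacent to $p$ on the side of $q$, and $|h(s)-h(q)|=1$. Hence $s$ is the only addable cell between $p$ and $q$, and so $m=s$.

*Case 2a: $q$ is off the diagonal.* The ball keeps its direction on landing at $q$ or at $s$. From either cell it is sent to the end $t$ of the next line parallel to $L$. The inputs and outputs are

$$p,q,s\ \longmapsto\ q,t,s\qquad\text{and}\qquad q,p,s\ \longmapsto\ q,s,t.$$

Both runs leave the ball in the same state at $t$, so the remaining output also agrees. The cell $q$ lies between $s$ and $t$ and is a witness.

*Case 2b: $q=(i,i)$.* Then $L$ is row $i$, and $s=(i,i+1)$. The bounce $p,q$ cannot be in the middle, so the twins are $p,q,s,r$ and $q,p,s,r$. The peak of the first is at $s$, which forces $h(r)=0$, so $r=(i+1,i+1)$.

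Let $t$ be the end of column $i+2$ of $\nu$. In the first run, the ball falls to $q$, rises to $s$, and rises to $t$. In the second, it falls to $s$, falls to $r$, and rises to $t$. The inputs and outputs are

$$p,q,s,r\ \longmapsto\ q,s,t,r\qquad\text{and}\qquad q,p,s,r\ \longmapsto\ q,s,r,t.$$

The final states agree, and $s$ is a witness because $r\prec s\prec t$. ∎

**Proposition 5.** *Equivalent words with distinct letters have the same tableau.*

*Proof.* Appending letters preserves equality of tableaux. It therefore suffices to prove the following, by induction on the length of a word $z$:

> If $u,v$ are the two sides of a relation and $zu$ has distinct letters, then $P(zu)=P(zv)$, and the last four cells of $g(zu)$ and $g(zv)$ are twins.

The growths $g^+(zu)$ and $g^+(zv)$ agree before their last four cells. By (B) and Lemma 4, we need only show that these last four cells are twins and that $P((zu)^-)=P((zv)^-)$.

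If the largest letter lies in $z$, this is the induction hypothesis.

Otherwise the largest letter is $d$, and $(zu)^-=(zv)^-=zx_1x_2x_3$ in the notation of (2). Let $c_1,c_2,c_3$ be the last three cells of $g(zx_1x_2x_3)$. The two sequences of four cells differ by interchanging $\infty$ with some $c_k$, and each has a peak by Lemma 3(c). Any neighbour of $c_k$ in $c_1,c_2,c_3$ that is higher than $c_k$ is a witness.

Such a neighbour exists by Lemma 3(c). If $x_1x_2x_3$ has a peak, then $k\in\{1,3\}$ and $c_2\succ c_k$. If it has none, then $k=2$ and one of $c_1,c_3$ is higher than $c_2$. ∎

## 5. Words with the same tableau are equivalent

**Proposition 6.** *Words with distinct letters and the same tableau $T$ are equivalent.*

*Proof.* Induct on the size of $T$, the empty case being trivial. Suppose first that the growths of the two words end in the same cell. By Lemma 2, the words have the same last letter, and deleting it leaves words with the same tableau. So they are equivalent by induction.

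Let $\ell$ be the last row of $T$; it contains just one corner. By Proposition 5 and the previous paragraph, it now suffices to show that every $w$ with $P(w)=T$ is equivalent to a word whose growth ends in row $\ell$.

Suppose $g(w)$ ends at a corner $c$ in row $i<\ell$. Remove four cells from the shape of $T$, in this order:

- $c_4=c$;
- $c_3$, the last cell of row $\ell$;
- $c_2$, the last remaining cell of row $\ell-1$;
- $c_1$, the last remaining cell of the last nonempty row.

After $c_4$ is removed, row $\ell-1$ is still longer than row $\ell$. It follows that each of these cells is a corner when removed, that $c_1$ is in row $\ell-1$ or $\ell$, and that $c_1\prec c_2\succ c_3$. Also, $c$ is the highest of the four cells, since all have row index at least $i$.

Apply Lemma 2 repeatedly to $T$, removing these four cells first. This gives a word $w'$ with $P(w')=T$ whose growth ends in $c_1,c_2,c_3,c_4$. By the first paragraph, $w'\equiv w$.

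By Lemma 3(c), the last four letters of $w'$ have a peak in their second position. So they form the right side of a relation (1). Replace them by the left side to obtain $w''\equiv w'$.

By Proposition 5, $P(w'')=T$. The earlier letters are unchanged, so $g(w'')$ ends with the same four cells in some order. The third is now a peak, by Lemma 3(c), so the fourth is not the highest. Thus $g(w'')$ ends at a corner lower than $c$. Repeating this step, we reach row $\ell$. ∎

## 6. Repeated letters

For an arbitrary word $w$, form $w^*$ by labelling the copies of each letter $k$ as $k_1,k_2,\dots$ from left to right. Order the new letters first by value and then by subscript. They are distinct, so Propositions 5 and 6 apply to them.

In each relation (1), consider the pairs $(a,b)$, $(b,c)$ and $(c,d)$. Each pair stands in the same order on both sides, and equality is allowed exactly when its first member stands on the left. So a relation applies to a factor of $w$ exactly when it applies to the corresponding factor of $w^*$. The two letters it interchanges are adjacent and unequal, so applying it commutes with labelling. Therefore

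$$u\equiv v\iff u^*\equiv v^*.\tag{3}$$

Define the *signed height* $\sigma$ of an entry to be the height of its cell, negated if the entry is primed. By Lemma 1, larger letters do not affect smaller ones, and each entry moves as a ball on the shape formed by the smaller entries. In particular, bumping an entry strictly decreases its signed height.

**Lemma 7.** *In $P(w^*)$ we have $\sigma(k_1)<\sigma(k_2)<\cdots$ for each $k$. Erasing the subscripts turns $P(w^*)$ into $P(w)$.*

*Proof.* Induct on the length of $w$, and consider the insertion of the last letter of $w^*$.

Let $y<z$ be consecutive copies of $k$, and ignore all letters larger than $z$. If $z$ is the new letter, it lands unprimed at the end of the first row, so $\sigma(y)<\sigma(z)$. If $z$ does not move, the inequality persists because $\sigma(y)$ cannot increase.

Suppose $z$ is bumped from a cell $p$. Let $e$ be the cell of $y$ after the insertion. It is a corner of the shape formed by the letters smaller than $z$, and $\sigma_{\rm new}(y)<\sigma_{\rm old}(z)$.

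- If $z$ is falling and $y$ ends primed, then $\sigma_{\rm new}(y)<0\le\sigma_{\rm new}(z)$.
- Otherwise, either $z$ is falling, $y$ is unprimed and $e\prec p$, or $z$ is rising, $y$ is primed and $e\succ p$. In both situations $z$ moves towards the corner $e$, and by (A) it stops short of $e$. Again $\sigma_{\rm new}(y)<\sigma_{\rm new}(z)$.

This proves the first assertion.

Letters move in increasing order during an insertion, and bumps decrease $\sigma$. Hence the inequalities also hold at every intermediate stage, with the moving letter counted at its destination. In particular, primed copies of $k$ always have smaller subscripts than unprimed copies. Erasing subscripts therefore never reverses a comparison, though it may create a tie.

It remains to check that no tie arises when a copy $y$ of $k$ bumps a later copy $z$. In that event $y$ is not the new letter, and

$$\sigma_{\rm new}(y)<\sigma_{\rm old}(y)<\sigma_{\rm old}(z).$$

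The two outer terms refer to the same cell. So $y$ is primed and $z$ is unprimed, and after erasing subscripts we still have the strict inequality $k'<k$. The insertions with and without subscripts thus make the same bumps. ∎

**Proof of the Theorem.** By Lemma 7, $P(w)$ and $P(w^*)$ determine each other, since the subscripts are recovered by sorting the copies of each letter by signed height. Propositions 5 and 6 and (3) now give

$$P(u)=P(v)\iff P(u^*)=P(v^*)\iff u^*\equiv v^*\iff u\equiv v.$$

Since $\equiv$ is a congruence, $P(uv)$ depends only on $P(u)$ and $P(v)$. ∎
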